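\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\fa}{\mathbf{a}}
\newcommand{\fb}{\mathbf{b}}
\newcommand{\fc}{\mathbf{c}}
\newcommand{\fe}{\mathbf{e}}
\newcommand{\fr}{\mathbf{r}}
\newcommand{\fs}{\mathbf{s}}
\newcommand{\fu}{\mathbf{u}}
\newcommand{\fv}{\mathbf{v}}
\newcommand{\fw}{\mathbf{w}}
\newcommand{\fx}{\mathbf{x}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Ucal}{\mathcal{U}}
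\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\Zcal}{\mathcal{Z}}
\newcommand{\T}{^\mathsf{T}}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}

\title{{\bf Short proofs of the identifiability theorems for \\ overcomplete independent component analysis}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Independent component analysis (ICA) asks for a mixing matrix, given the distribution of a linear mixture of independent sources.
Wang and Seigal showed that, when one source may be Gaussian, identifiability is decided by the rank one matrices in the span of the squares of the columns. They also found the sizes at which a generic matrix is identifiable.
We give short, self-contained proofs of both theorems.
For the first, we smooth one identity between characteristic functions and differentiate it. This bypasses the Kagan--Linnik--Rao structure theorem and the calculus of finite differences.
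For the second, a submersion and a degree modulo two take the place of complex algebraic geometry.
\end{abstract}

\section{Introduction}

In independent component analysis (ICA), one observes the distribution of
\[
\fx = A\fs ,
\]
where $A\in\RR^{I\times J}$ is an unknown mixing matrix and $\fs=(s_1,\ldots,s_J)\T$ is a vector of sources.
Throughout, \emph{sources} are independent real random variables, none of them constant. They need not have moments or densities.
The model is overcomplete when $J>I$.

An invertible $A$ is determined by $\fx$, up to the order and scale of its columns, when at most one source is Gaussian~\cite{Com94}.
For any $I$ and $J$, the same holds when no source is Gaussian and no two columns are collinear~\cite{EK04}.
Wang and Seigal~\cite{WS24} settled the overcomplete case with one Gaussian source. Our aim is to simplify their proofs.

Call a matrix \emph{reduced} if its columns are non-zero and pairwise non-collinear.

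\begin{definition}\label{def:id}
A reduced matrix $A\in\RR^{I\times J}$ is \emph{identifiable} if the following holds.
Let $\fs$ be $J$ sources, at most one of them Gaussian. Let $\fr$ be $K\le J$ sources, with as many Gaussians as $\fs$, and let $B\in\RR^{I\times K}$ be reduced.
If $A\fs$ and $B\fr$ are equal in distribution, then $K=J$ and $B$ is obtained from $A$ by permuting and scaling columns.
\end{definition}

This is \cite[Definition 1.3]{WS24}, with the assumption that $B$ is reduced made explicit; that assumption is used in the proof of \cite[Proposition 2.1]{WS24}. Remark~\ref{rem:reduced} gives the exact criterion without it.

Write $\fa_1,\ldots,\fa_J$ for the columns of $A$, put $\fv^{\otimes2}=\fv\fv\T$, and let
\[
\Wcal(A)=\Span_\RR\{\fa_1^{\otimes2},\ldots,\fa_J^{\otimes2}\}.
\]
The main theorem is the following.

\begin{theorem}[{\cite[Theorem 1.5]{WS24}}]\label{thm:main}
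A reduced matrix $A\in\RR^{I\times J}$ is identifiable if and only if every $\fb\in\RR^I$ with $\fb^{\otimes2}\in\Wcal(A)$ is a multiple of a column of $A$.
\end{theorem}

\begin{example}\label{ex:cube}
Let $A$ have the $2^{I-1}$ columns $(1,\pm1,\ldots,\pm1)\T$. Every matrix in $\Wcal(A)$ has constant diagonal. So $\fb^{\otimes2}\in\Wcal(A)$ forces $|b_1|=\cdots=|b_I|$, and $A$ is identifiable.
\end{example}

The proof in~\cite{WS24} quotes three results: the structure theorem of Kagan, Linnik and Rao~\cite[Theorem 10.3.1]{KLR73}, its consequence for ICA~\cite[Theorem 3]{EK04}, and a lemma on functional equations~\cite[Lemma A.2.4]{KLR73}.
Forr\'e~\cite{For26} recently gave a self-contained proof of the structure theorem, from finite differences, Fr\'echet's functional equation and Marcinkiewicz's theorem.

Our first contribution is a direct proof of Theorem~\ref{thm:main}.
We average the logarithm of the characteristic function over small translations. The result is smooth, whatever the sources, and it still has one term per column.
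A derivative of high order then finds the non-Gaussian columns, and the second derivative gives the rank one condition.
The tools are classical. Smoothing and directional differentiation are standard for sums of ridge functions, see~\cite{DS84,BP99}, and Hessians of the second characteristic function are used for source separation in~\cite{Yer00}.
We also need Marcinkiewicz's theorem~\cite{Mar39}, which we prove in a paragraph. It cannot be avoided, because Theorem~\ref{thm:main} implies it (Remark~\ref{rem:marc}).

Our second contribution is a new proof of the companion theorem on generic matrices. A property is \emph{generic} if it holds outside the zero set of a non-zero polynomial.

\begin{theorem}[{\cite[Theorem 1.9]{WS24}}]\label{thm:generic}
Let $I\ge2$ and $J_0=\binom I2+1$.
\begin{enumerate}
\item A generic $A\in\RR^{I\times J}$ is identifiable if $J<J_0$, or if $(I,J)$ is $(2,2)$ or $(3,4)$.
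\item If $J=J_0$, $I\ge4$ and $I\equiv2,3 \bmod 4$, then the identifiable matrices and the non-identifiable matrices each contain a non-empty open set.
\item A generic $A\in\RR^{I\times J}$ is non-identifiable if $J>J_0$, or if $J=J_0$ and $I\equiv0,1\bmod4$.
\end{enumerate}
\end{theorem}

The proof in \cite[Sections 3--5]{WS24} works over $\CC$ and then descends to $\RR$. It uses the generalized trisecant lemma~\cite{CC02} (as does \cite[Proposition 3.2]{KP19}), B\'ezout's theorem, and the Hilbert polynomial of a projected Veronese variety.
Ranestad, Seigal and Wang~\cite{RSW24} extend the trichotomy to other smooth real varieties, again by algebraic geometry.
We stay over $\RR$ and use none of these results. Part 1 comes from the fact that $A\mapsto A\Lambda A\T$ is a submersion wherever $A\Lambda$ has full row rank. Part 3 comes from the implicit function theorem and a degree modulo two. Part 2 follows from part 1 and one explicit system of equations.

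Section~\ref{sec:criterion} contains the whole proof of Theorem~\ref{thm:main}. Section~\ref{sec:quadrics} has two lemmas on real quadrics, and Section~\ref{sec:generic} proves Theorem~\ref{thm:generic}.

\section{The rank one criterion}\label{sec:criterion}

We prove the two directions of Theorem~\ref{thm:main} in turn.

\subsection{Sufficiency}

\begin{proposition}\label{prop:suff}
Let $A$ be reduced. If every $\fb$ with $\fb^{\otimes2}\in\Wcal(A)$ is a multiple of a column of $A$, then $A$ is identifiable.
\end{proposition}

The second characteristic function $\Psi_y(t)=\log\EE[e^{ity}]$ of a real random variable $y$ is defined and continuous near zero, with $\Psi_y(0)=0$. It has degree two when $y$ is Gaussian, with $\Psi_y''=-\Var(y)$.
The proof needs two lemmas. Lemma~\ref{lem:smooth} lets us differentiate identities between such functions, and Lemma~\ref{lem:marc} recognizes a Gaussian.

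\begin{lemma}\label{lem:smooth}
Let $\fc_1,\ldots,\fc_n\in\RR^I$, and let $f_1,\ldots,f_n$ be continuous complex-valued functions defined near $0\in\RR$. Suppose that, near the origin,
\[
\sum_{k=1}^n f_k(\fc_k\T\fu)=q(\fu),
\]
where $q$ is a polynomial of degree at most two.
\begin{enumerate}
\item The Hessian of $q$ is a linear combination of $\fc_1^{\otimes2},\ldots,\fc_n^{\otimes2}$.
\item If $\fc_1$ is non-zero and is not a multiple of any other $\fc_k$, then $f_1$ is a polynomial near zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Terms with $\fc_k=0$ are constant, and we absorb them into $q$.
Let $\fw$ be a random vector with a smooth, compactly supported density. Replace $\fu$ by $\fu+\epsilon\fw$ and take expectations. On a fixed ball about the origin, for all small $\epsilon>0$, this gives
\begin{equation}\label{eq:smooth}
\sum_{k=1}^n g_k(\fc_k\T\fu)=\EE[q(\fu+\epsilon\fw)],\qquad\text{where}\quad g_k(t)=\EE[f_k(t+\epsilon\,\fc_k\T\fw)].
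\end{equation}
Each $g_k$ is smooth, being the convolution of $f_k$ with a smooth density. The right side is a polynomial of degree at most two with the same Hessian as $q$. So this Hessian equals $\sum_k g_k''(0)\,\fc_k^{\otimes2}$, which proves part 1.

For part 2, choose $\fv_1,\ldots,\fv_n$ with $\fc_1\T\fv_k=1$ for all $k$ and $\fc_k\T\fv_k=0$ for $k\ge2$.
The derivative $\partial_{\fv_1}^3\partial_{\fv_2}\cdots\partial_{\fv_n}$ kills every term of~\eqref{eq:smooth} except the first, and leaves $g_1^{(n+2)}(\fc_1\T\fu)=0$.
Thus $g_1$ is a polynomial of degree at most $n+1$ on a closed interval about zero that does not depend on $\epsilon$. So is $f_1$, the uniform limit of $g_1$ as $\epsilon\to0$.
\end{proof}

The next lemma is Marcinkiewicz's theorem~\cite{Mar39}, and the inequality~\eqref{eq:ridge} behind it is the classical ridge property~\cite{Luk70}.
We use one textbook fact: if a characteristic function is infinitely differentiable near zero, then all moments exist, and its $k$-th derivative at zero is $i^k$ times the $k$-th moment~\cite[Section 6.4]{Chu01}.

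\begin{lemma}\label{lem:marc}
If $\Psi_y$ is a polynomial near zero, then $y$ is Gaussian or constant.
\end{lemma}

\begin{proof}
Write $\Psi_y(t)=P(it)$. By the fact above, $\sum_k\EE[y^k]z^k/k!$ is the Taylor series of $e^{P(z)}$, so it converges to $e^{P(z)}$ for all $z\in\CC$. Its even part shows that $\EE[\cosh(ty)]<\infty$ for all real $t$. Hence $\EE[e^{zy}]=e^{P(z)}$ for all $z$, by dominated convergence. Since $|\EE[e^{zy}]|\le\EE[e^{(\re z)y}]$, we have
\begin{equation}\label{eq:ridge}
\re P(z)\le\re P(\re z).
\end{equation}
Suppose $P$ has leading term $cz^d$ with $d\ge3$. The solutions $\theta$ of $ce^{id\theta}=|c|$ are spaced $2\pi/d<\pi$ apart, so one lies in $(0,\pi)$. Put $z=Re^{i\theta}$ in~\eqref{eq:ridge}, divide by $R^d$, and let $R\to\infty$. This gives $|c|\le(\re c)\cos^d\theta<|c|$, a contradiction. So $P(z)=\EE[y]z+\frac12\Var(y)z^2$, and setting $z=it$ gives the result.
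\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:suff}]
Take $\fs$, $\fr$ and $B$ as in Definition~\ref{def:id}, with $A\fs$ and $B\fr$ equal in distribution. Let $\fb_1,\ldots,\fb_K$ be the columns of $B$. Near the origin,
\begin{equation}\label{eq:psi}
\sum_{j=1}^J\Psi_{s_j}(\fa_j\T\fu)=\sum_{k=1}^K\Psi_{r_k}(\fb_k\T\fu),
\end{equation}
because both sides are continuous logarithms of the same characteristic function and vanish at $\fu=0$. Move the non-Gaussian terms to the left and the Gaussian terms to the right. The identity now has the form in Lemma~\ref{lem:smooth}.

Let $s_j$ be non-Gaussian. Then $\Psi_{s_j}$ is not a polynomial near zero, by Lemma~\ref{lem:marc}. So $\fa_j$ is a multiple of some $\fb_k$ with $r_k$ non-Gaussian, by Lemma~\ref{lem:smooth}(2). Different $j$ give different $k$, since $A$ is reduced. But $\fr$ has no more non-Gaussian entries than $\fs$. Hence $K=J$ and, after permuting and scaling, $A$ and $B$ have the same non-Gaussian columns. This completes the proof if no source is Gaussian.

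Otherwise, we may assume that $s_J$ and $r_J$ are Gaussian and that $\fb_j=\fa_j$ for $j<J$. Lemma~\ref{lem:smooth}(1) gives
\begin{equation}\label{eq:hessian}
\Var(s_J)\,\fa_J^{\otimes2}-\Var(r_J)\,\fb_J^{\otimes2}\in\Span\{\fa_1^{\otimes2},\ldots,\fa_{J-1}^{\otimes2}\},
\end{equation}
where the coefficients can be taken real because all the matrices are real. So $\fb_J^{\otimes2}\in\Wcal(A)$, and $\fb_J$ is a multiple of a column of $A$. That column is $\fa_J$, since $B$ is reduced.
\end{proof}

\subsection{Necessity}

For the converse we move Gaussian noise between the sources, as in \cite[Proposition 2.6]{WS24}. An explicit choice of sources reduces the verification to comparing two covariance matrices.

\begin{proposition}\label{prop:nec}
Let $A$ be reduced. If $\fb^{\otimes2}\in\Wcal(A)$ and $\fb$ is not a multiple of a column of $A$, then $A$ is not identifiable.
\end{proposition}

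\begin{proof}
Write $\fb^{\otimes2}=\sum_j\lambda_j\fa_j^{\otimes2}$. Taking traces shows that some $\lambda_j$ is positive, say $\lambda_J$. With $\lambda^\pm=\max(\pm\lambda,0)$, we have
\begin{equation}\label{eq:cov}
\sum_{j\le J}\lambda_j^+\fa_j^{\otimes2}=\fb^{\otimes2}+\sum_{j<J}\lambda_j^-\fa_j^{\otimes2}.
\end{equation}
Take uniform random signs $y_j$ and standard Gaussians $z_j$, all independent, and set
\[
s_j=y_j+\sqrt{\lambda_j^+}\,z_j,\quad r_j=y_j+\sqrt{\lambda_j^-}\,z_j\quad(j<J),\qquad s_J=\sqrt{\lambda_J}\,z_J,\quad r_J=z_J.
\]
For $j<J$, the characteristic functions of $s_j$ and $r_j$ vanish at $\pi/2$, so these sources are non-Gaussian.
Let $B$ have columns $\fa_1,\ldots,\fa_{J-1},\fb$.
Each of $A\fs$ and $B\fr$ is $\sum_{j<J}y_j\fa_j$ plus an independent centered Gaussian vector, and the covariances of the two Gaussian vectors are the two sides of~\eqref{eq:cov}. So $A\fs$ and $B\fr$ are equal in distribution, although $\fb$ is not a multiple of a column of $A$.
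\end{proof}

\noindent This completes the proof of Theorem~\ref{thm:main}. We add two remarks, which the proof does not depend on.

\begin{remark}[Collinear columns in $B$]\label{rem:reduced}
Suppose Definition~\ref{def:id} allows every $B\in\RR^{I\times K}$. Then a reduced $A$ is identifiable if and only if it satisfies the condition of Theorem~\ref{thm:main} \emph{and} $\fa_1^{\otimes2},\ldots,\fa_J^{\otimes2}$ are linearly independent.

Indeed, the proof of Proposition~\ref{prop:suff} uses that $B$ is reduced only in its last sentence. If $\fb_J$ were a multiple of $\fa_j$ with $j<J$, then~\eqref{eq:hessian} would contradict independence.
Conversely, suppose $\sum_j\mu_j\fa_j^{\otimes2}=0$, say with $\mu_J=1$. Apply the construction in Proposition~\ref{prop:nec} to $\fa_1^{\otimes2}=\fa_1^{\otimes2}+\sum_j\mu_j\fa_j^{\otimes2}$. It produces a matrix $B$ with a repeated column.

The two definitions do differ: for $I=4$, the eight squares in Example~\ref{ex:cube} lie in a space of dimension seven. Theorem~\ref{thm:generic} holds for both, since the squares are generically independent when $J\le J_0$.
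\end{remark}

\begin{remark}[Theorem~\ref{thm:main} implies Marcinkiewicz's theorem]\label{rem:marc}
Suppose $y$ had characteristic function $e^{P}$, for a polynomial $P$ of degree $d\ge3$. Take $A$ from Example~\ref{ex:cube} with $I=d+2$, and let $B$ consist of the columns with an even number of minus signs. A polynomial of degree at most $d$ in $d+1$ signs is orthogonal to the product of the signs. So $\sum_jP(\fa_j\T\fu)=2\sum_kP(\fb_k\T\fu)$. Let each $s_j$ be a copy of $y$, and each $r_k$ a sum of two independent copies. Then $A\fs$ and $B\fr$ would be equal in distribution with $K=J/2$, contradicting the identifiability of $A$.
\end{remark}

\section{From rank one matrices to real quadrics}\label{sec:quadrics}

From now on, $I\ge2$. Let $\Scal$ be the space of real symmetric $I\times I$ matrices, with the trace inner product. Its dimension is $N=\binom{I+1}2=J_0+I-1$. Define
\[
\Zcal(A)=\{[\fb]\in\PP_\RR^{I-1}:\fb^{\otimes2}\in\Wcal(A)\}.
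\]
By Theorem~\ref{thm:main}, a reduced $A\in\RR^{I\times J}$ is identifiable exactly when $|\Zcal(A)|=J$.

A \emph{system of quadrics} is a tuple $Q=(Q_1,\ldots,Q_m)\in\Scal^m$. Its \emph{zeros} are those of the smooth map
\[
F_Q:\PP_\RR^{I-1}\to\RR^m,\qquad[\fx]\mapsto\frac{1}{\fx\T\fx}\,(\fx\T Q_1\fx,\ldots,\fx\T Q_m\fx).
\]
At a zero with $\|\fx\|=1$, the vectors $Q_i\fx$ lie in the tangent space $\fx^\perp$, and the derivative of $F_Q$ is $\fv\mapsto(2\fv\T Q_i\fx)_i$. It is onto if and only if $Q_1\fx,\ldots,Q_m\fx$ are linearly independent. We then call the zero \emph{regular}.
If $Q$ is a basis of $\Wcal(A)^\perp$, its set of zeros is $\Zcal(A)$.

\begin{lemma}\label{lem:regular}
A generic $A\in\RR^{I\times J}$ has $\dim\Wcal(A)=\min(J,N)$. If $J\ge J_0$, then every column of a generic $A$ is a regular zero of any basis of $\Wcal(A)^\perp$.
\end{lemma}

\begin{proof}
A matrix with polynomial entries attains its maximal rank generically. The matrices $(\fe_k+\fe_l)^{\otimes2}$, for $k\le l$, form a basis of $\Scal$, which gives the first claim.

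Now fix $j$. We claim that generically $\Wcal(A)$ and the matrices $\fa_j\fv\T+\fv\fa_j\T$, for $\fv\in\RR^I$, together span $\Scal$. This is again a rank condition. It holds when $\fa_j=\fe_1$ and the other $J-1\ge\binom I2$ columns include $\fe_k+\fe_l$ for all $2\le k\le l\le I$.
A matrix $M\in\Wcal(A)^\perp$ with $M\fa_j=0$ is orthogonal to this spanning set, so it is zero. Thus $M\mapsto M\fa_j$ is injective on $\Wcal(A)^\perp$, as required.
\end{proof}

The following is an explicit version of the inductive construction in \cite[Theorem 4.3]{WS24}.

\begin{lemma}\label{lem:radicals}
For each even $\ell$ with $2\le\ell\le2^{I-1}$, some system of $I-1$ quadrics has exactly $\ell$ zeros, all regular.
\end{lemma}

\begin{proof}
Let $n=I-1$. In coordinates $x_0,\ldots,x_n$, consider
\[
x_i^2=x_0x_{i-1}+c_ix_0^2\qquad(i=1,\ldots,n),
\]
with $c_1=\cdots=c_{n-1}=2$. If $x_0=0$ then $\fx=0$, so we set $x_0=1$. Then $x_i=\pm\sqrt{x_{i-1}+c_i}$.
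By induction, for $i<n$ the first $i$ equations have $2^i$ real solutions, whose values of $x_i$ are distinct, non-zero, and in $(-2,2)$.
Choose $c_n$ so that $x_{n-1}+c_n$ is positive at exactly $\ell/2$ of the $2^{n-1}$ solutions and negative at the rest. The full system then has $\ell$ zeros. At each one, the Jacobian in $x_1,\ldots,x_n$ is triangular with non-zero diagonal entries $2x_i$.
\end{proof}

\section{Generic identifiability}\label{sec:generic}

We prove parts 1, 3 and 2 of Theorem~\ref{thm:generic}, in that order.

\subsection{Few sources}

We count the dimension of the set of all solutions to $A\Lambda A\T=\fb^{\otimes2}$, with $A$ among the unknowns.
To pass from measure zero to genericity, we use the Tarski--Seidenberg theorem: a projection of a semialgebraic set is semialgebraic~\cite[Section 2.2]{BCR98}.

\begin{proposition}\label{prop:few}
If $J\le\binom I2$, or if $(I,J)$ is $(2,2)$ or $(3,4)$, then a generic $A\in\RR^{I\times J}$ is reduced and has $|\Zcal(A)|=J$.
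\end{proposition}

\begin{proof}
Generically, any $\min(I,J)$ columns of $A$ are linearly independent, and in particular $A$ is reduced. Suppose $A\Lambda A\T=\fb^{\otimes2}$, where $\|\fb\|=1$ and $\Lambda$ is diagonal with $k$ non-zero entries.
If $k\le I$, the left side has rank $k$. Then $k=1$ and $\fb$ is a multiple of a column. This settles the case $(2,2)$.
It also shows that any further point of $\Zcal(A)$ has $k>I$, and hence $\rank(A\Lambda)=I$.

Consider the map
\[
G(A,\Lambda,\fb)=A\Lambda A\T-\fb^{\otimes2}\in\Scal
\]
on the open subset of $\RR^{I\times J}\times\RR^J\times S^{I-1}$ where $\rank(A\Lambda)=I$.
Its derivative in $A$ is $H\mapsto H(A\Lambda)\T+(A\Lambda)H\T$. This is onto: if $R$ is a right inverse of $A\Lambda$, then $H=\frac12MR\T$ maps to $M\in\Scal$. So $G^{-1}(0)$ is empty or a manifold of dimension
\[
IJ+J+(I-1)-N=IJ+J-J_0 .
\]
When $J<J_0$, its projection to $\RR^{I\times J}$ therefore has measure zero. The projection is semialgebraic, so it is a finite union of sets $\{p=0,\ p_1>0,\ldots,p_t>0\}$. None of the non-empty ones is open, so each has $p\ne0$. Hence a generic $A$ lies outside the projection.

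In the case $(3,4)$, change basis and scale so that the columns are $\fe_1,\fe_2,\fe_3,\fe_1+\fe_2+\fe_3$. Then $\Zcal(A)$ is given by $b_1b_2=b_1b_3=b_2b_3$, whose solutions are the four columns.
\end{proof}

\subsection{Many sources}

Recall the degree modulo two~\cite[\S4]{Mil65}. For a smooth map from a compact manifold to a connected manifold of the same dimension, both without boundary, all regular values have the same number of preimages modulo two. If the map is not onto, this number is even.

\begin{proposition}\label{prop:many}
If $J>J_0$, or if $J=J_0$ is odd, then a generic $A\in\RR^{I\times J}$ has $|\Zcal(A)|>J$.
\end{proposition}

\begin{proof}
Let $Q$ be a basis of $\Wcal(A)^\perp$. By Lemma~\ref{lem:regular}, it has $m=\max(N-J,0)$ members, and the $J$ columns of $A$ are regular zeros. They are distinct, by genericity.

If $J>J_0$, then $m<I-1$. By the implicit function theorem, $\Zcal(A)$ is a manifold of positive dimension near $[\fa_1]$. So it is infinite.

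If $J=J_0$, then $F_Q$ maps $\PP_\RR^{I-1}$ to $\RR^{I-1}$. It is not onto, by compactness. If the columns were its only zeros, then $0$ would be a regular value with $J$ preimages, and $J$ would be even.
\end{proof}

\subsection{The threshold}

It remains to turn the systems in Lemma~\ref{lem:radicals} into mixing matrices. For this we need the squares of the zeros to span a space of dimension $J_0$, which we arrange by maximizing that dimension.

\begin{proposition}\label{prop:threshold}
For each even $\ell$ with $J_0\le\ell\le2^{I-1}$, there is a non-empty open set of reduced matrices $A\in\RR^{I\times J_0}$ with $|\Zcal(A)|=\ell$.
\end{proposition}

\begin{proof}
Let $\Ucal\subset\Scal^{I-1}$ be the set of systems with exactly $\ell$ zeros, all regular. It is non-empty, by Lemma~\ref{lem:radicals}. It is also open: under a small perturbation, each zero persists as a unique nearby regular zero by the implicit function theorem, and no others appear by compactness.

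Choose $Q\in\Ucal$ to maximize the dimension $d$ of the span of the squares of its zeros. This span is orthogonal to $Q_1,\ldots,Q_{I-1}$, which are linearly independent because a regular zero exists. So $d\le N-(I-1)=J_0$. Let the columns of $A\in\RR^{I\times d}$ be zeros of $Q$ with linearly independent squares.

For $A'$ near $A$, the squares of the columns remain independent, so $A'$ is reduced and the orthogonal projection onto $\Wcal(A')^\perp$ is continuous in $A'$. Apply this projection to each $Q_i$ to get a system $Q'$. It is near $Q$, so it lies in $\Ucal$.
Every point of $\Zcal(A')$ is a zero of $Q'$, including the $d$ columns. Conversely, the square of every zero of $Q'$ lies in $\Wcal(A')$, by the maximality of $d$. Hence $|\Zcal(A')|=\ell$ for all $A'$ near $A$.

If $d<J_0$, then $\ell>d$, and this contradicts Proposition~\ref{prop:few} for $I\times d$ matrices. So $d=J_0$.
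\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
We apply Theorem~\ref{thm:main} throughout. The number $J_0$ is odd exactly when $I\equiv0,1\bmod4$. So parts 1 and 3 are Propositions~\ref{prop:few} and~\ref{prop:many}.
In part 2, $J_0$ is even, and $J_0=1+(I-1)+\binom{I-1}2<2^{I-1}$ since $I\ge4$. Proposition~\ref{prop:threshold} gives an open set of identifiable matrices for $\ell=J_0$, and an open set of non-identifiable matrices for $\ell=2^{I-1}$.
\end{proof}

\section{Conclusion}

We obtained the rank one criterion for overcomplete ICA from two derivatives of one smoothed identity, together with Marcinkiewicz's theorem, which the criterion itself implies.
The generic threshold $\binom I2+1$ appeared as the value of $J$ at which the solutions of $A\Lambda A\T=\fb^{\otimes2}$ form a manifold of the same dimension as the space of mixing matrices.
We have not revisited the results of~\cite{WS24} on complex mixing, special matrices or algorithms.

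\end{document}
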